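# Characteristic Algebras of Finite Growth for Fully Discrete Hyperbolic Type Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth of the characteristic Lie algebra of a discrete hyperbolic equation is studied. A multi-affine equation of type Q is proved to have an algebra of finite growth if and only if it reduces to one of the integrable equations Q1–Q4. The growth is then linear, and otherwise it is exponential. The Habibullin–Gudkova test ring is computed for a wide class of equations. Examples are discussed.

## 1. Introduction

The size of the characteristic Lie algebra of a hyperbolic partial differential equation tells how the equation can be integrated. Finite dimension corresponds to equations of Liouville type, and finite growth is regarded as the sign of the inverse scattering method [2, 3]. For instance, the sinh-Gordon and Tzitzeica equations have algebras of linear growth, connected with the affine algebras $A_1^{(1)}$ and $A_2^{(2)}$ [4].

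The first half of this picture was carried over to fully discrete equations by Habibullin [1], whose criterion links finite dimension to the existence of invariants (see [5] for systems). He also proved that the algebra of the discrete potential KdV equation has infinite dimension. The second half has been explored much less. Habibullin and Gudkova singled out a subalgebra with two generators, the test ring, and conjectured that it grows slowly for every integrable equation. They applied this test to special families and found bases of the ring for a few equations, among them potential KdV [6, 7]. As far as we know, no criterion of finite growth has been proved for discrete equations, and the growth of the whole algebra has not been determined even for potential KdV.

Here we prove such a criterion for the equations of type Q, which form an open dense subset of all multi-affine equations. The algebra has finite growth exactly when the equation reduces to one of the equations Q1–Q4 of Adler, Bobenko and Suris (ABS) [8] (Theorem 4). On the way we show that, for an arbitrary non-degenerate equation, the test of [6] is decided by commutators of length at most six (Theorem 1). We also compute the test ring for a class containing the whole ABS list, which proves the conjecture for that list (Theorem 2). The idea of finding relations by conjugation with the shift is taken from [1, 6]. We combine it with Kac–Moody theory and with the biquadratics of [9].

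## 2. Vector fields and growth

We keep the notation of [1]. The equation
$$t_{uv}=f(t,t_u,t_v) \tag{1}$$
is assumed to be solvable for each of the four values in it. The shifts in $u$ and $v$ are $D$ and $\bar D$. The dynamical variables are $t_j=D^jt$ and $\bar t_j=\bar D^jt$, $j\in\mathbb Z$. The values of $t$ with a fixed $v$ form a *row*, and the variables $\bar t_j$ form the *column*. Any row together with the column is a system of coordinates.

Functions are complex valued and depend on finitely many dynamical variables. They are taken from a field closed under shifts and partial derivatives. One may use algebraic functions if $f$ is algebraic, or meromorphic germs at a constant solution if $f$ is analytic and non-singular there. For multi-affine equations we use rational functions.

For $j\ge1$ put
$$X_j=\bar D^{-j}\frac{\partial}{\partial \bar t_1}\bar D^j,\qquad Y_j=\frac{\partial}{\partial\bar t_{-j}}.$$
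Thus $X_j$ is the derivative with respect to $\bar t_{1-j}$ when the row $-j$ and the rest of the column are fixed. All these fields annihilate the $v$-invariants. The *characteristic algebra* $L_v$ is the span, over the field of functions, of the $X_j$, the $Y_j$ and their multiple commutators. In [1] only the $X_j$ are used. They commute with one another, so growth appears only after the $Y_j$ are added, as is done in [6] for $j=1$.

Let $V_k^N$ be the span of the commutators of length at most $k$ in the fields $X_j,Y_j$ with $j\le N$. Its dimension can be computed on the strip formed by the rows $-N,\dots,0$. The algebra $L_v$ has *finite growth* if, for every $N$, $\dim V_k^N$ is bounded by a polynomial in $k$.

The *test ring* $T$ is the union of the spaces $V_k=V_k^1$. It *passes the test* if $\dim V_k-\dim V_{k-1}\le1$ for infinitely many $k$. The conjecture of [6] is that this holds for all integrable equations.

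Write $s=\bar t_{-1}$, $s_j=D^js$, $X=X_1$, $Y=Y_1$, and let $K$ be the field of functions of $s$ and the $t_j$. The field $X$ annihilates all $s_j$, and $Y$ annihilates all $t_j$. Therefore on $K$
$$X=a\,DXD^{-1},\qquad Y=b\,DYD^{-1},\qquad a=X(t_1),\quad b=Y(s_1). \tag{2}$$
The roles of the two rows are symmetric.

**Lemma 1.** *Let $\phi$ be a function of $s$ and the $t_j$ with values in a vector space or a Grassmannian. Suppose that $D\phi=\Phi(\phi)$, where $\Phi$ is an invertible transformation whose coefficients depend only on $s,t,t_1$. Then $\phi$ depends only on $s,t$.*

*Proof.* Let $j$ be the largest index such that $\phi$ depends on $t_j$. If $j>0$, then $D\phi$ depends on $t_{j+1}$ and $\Phi(\phi)$ does not. Let $i$ be the smallest such index. If $i<0$, then $\Phi^{-1}(D\phi)$ does not depend on $t_i$. Both cases are impossible. ∎

## 3. Algebraic criterion of slow growth

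We start in a setting slightly more general than (2), since it is needed again in Section 6.

Let the vector fields $E_\xi$ depend linearly on an element $\xi$ of a finite-dimensional complex space $U$. Let $\mathfrak F=\bigoplus\mathfrak F_k$ be the free Lie algebra on $U$. Each $w\in\mathfrak F$ gives a vector field $w(E)$, and we extend this notation $K$-linearly. Let $V_k$ be the span of the fields $w(E)$ of degree at most $k$. Then $\bigoplus V_k/V_{k-1}$ is a Lie algebra over $K$. It equals $(K\otimes\mathfrak F)/I$, where
$$I_k=\{w\in K\otimes\mathfrak F_k:\ w(E)\in V_{k-1}\}.$$
Put $E'_\xi=DE_\xi D^{-1}$ and suppose that
$$E_\xi=E'_{g\xi},\qquad g\in GL(K\otimes U). \tag{3}$$

The group $GL(U)$ acts on $\mathfrak F$ by automorphisms, and $\operatorname{End}U$ acts by derivations. For a linear map $c:U\to\operatorname{End}U$, let $\delta_c$ be the derivation from $\mathfrak F$ to $\operatorname{End}U\ltimes\mathfrak F$ that equals $c$ on $U$. It maps $\mathfrak F_k$ to $\mathfrak F_{k-1}$ for $k\ge2$:
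$$\delta_c[\xi,\eta]=c(\xi)\eta-c(\eta)\xi,\qquad \delta_c[\xi,w]=c(\xi)w+[\xi,\delta_cw]\quad(\deg w\ge2). \tag{4}$$

**Lemma 2.** *One has $DI=gI$. Suppose in addition that $I=K\otimes J$ with $J\subset\mathfrak F$, and put $\gamma(\xi)=g^{-1}E_\xi(g)$. Then for each $k\ge2$ there is $\phi\in K\otimes\operatorname{Hom}(J_k,\mathfrak F_{k-1}/J_{k-1})$ such that*
$$\delta_\gamma w=\phi(w)-g^{-1}(D\phi)(gw)\quad\text{in } K\otimes(\mathfrak F_{k-1}/J_{k-1}),\qquad w\in J_k. \tag{5}$$

*Proof.* Put $V'_k=DV_kD^{-1}$. We claim that for $w\in\mathfrak F_k$, $k\ge2$,
$$w(E)\equiv(gw+g\,\delta_\gamma w)(E')\pmod{V'_{k-2}}. \tag{6}$$
For $k=2$ this is the Leibniz rule for $[E'_{g\xi},E'_{g\eta}]$. To pass from $w$ to $[\xi,w]$, commute (6) with $E_\xi=E'_{g\xi}$. Differentiating the coefficients of $gw$ gives $g\gamma(\xi)w$, while differentiating those of $g\xi$ contributes only to $V_1'$. So the terms of the two highest degrees are the ones prescribed by (4), and (6) follows. Since $g$ is invertible, (3) and (6) give $V'_k=V_k$ and $DI=gI$.

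For $w\in J_k$ define $\phi(w)$ by $w(E)\equiv\phi(w)(E)$ modulo $V_{k-2}$. Conjugation by $D$ gives $w(E')\equiv(D\phi)(w)(E')$. By linearity this also holds for $gw\in K\otimes J_k$. Finally, $\phi(w)(E)\equiv(g\phi(w))(E')$. Substituting these relations in (6) gives (5). ∎

Denote by $\mathfrak n(m,n)$ the Lie algebra with generators $e_1,e_2$ and relations
$$(\operatorname{ad}e_1)^{m+1}e_2=0,\qquad(\operatorname{ad}e_2)^{n+1}e_1=0,$$
where a relation is omitted if its index is $\infty$. We use the following known result.

**Lemma 3** (Gabber–Kac, Borcherds). *Let $A=(a_{ij})$ be one of the matrices*
$$\begin{pmatrix}2&-m\\-n&2\end{pmatrix},\qquad\begin{pmatrix}2&-m\\-m&0\end{pmatrix},\qquad\begin{pmatrix}0&-1\\-1&0\end{pmatrix},$$
*where $m,n$ are positive integers (or both zero in the first matrix). Let $\mathfrak F$ be free on $e_1,e_2$. Let $\delta_i=\delta_c$, where $c(e_i)=\operatorname{diag}(a_{i1},a_{i2})$ and $c$ vanishes on the other generator. Then any bihomogeneous ideal $J\subset[\mathfrak F,\mathfrak F]$ preserved by $\delta_1,\delta_2$ lies in the ideal of relations of $\mathfrak n(m,n)$, $\mathfrak n(m,\infty)$, $\mathfrak n(\infty,\infty)$, respectively.*

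Indeed, $-\delta_i$ is the action of the Chevalley generator $f_i$. So $J$ is an ideal of the algebra $\tilde{\mathfrak g}(A)$ of [10, §1.2] that meets the Cartan subalgebra trivially. The largest such ideal is generated by the Serre relations [10, Theorem 9.11 and §11.13], [11].

Return to the test ring, and write $\operatorname{gr}T=\bigoplus V_k/V_{k-1}$. Define two subspaces of $\mathbb C^2$:
$$C_X=\{(c_1,c_2):\ c_1X\log a+c_2X\log b=aD\phi-\phi\text{ for some }\phi\in K\},$$
$$C_Y=\{(c_1,c_2):\ c_1Y\log a+c_2Y\log b=bD\phi-\phi\text{ for some }\phi\in K\}.$$
Call equation (1) *non-degenerate* if $(1,0)\notin C_X$, $(0,1)\notin C_Y$, and neither space contains $(1,-1)$. Let $m\ge0$ be the least integer with $\operatorname{ad}_X^{m+1}Y\in V_{m+1}$, and put $m=\infty$ if there is none. Define $n$ in the same way from $\operatorname{ad}_Y^{n+1}X$. Clearly $m=0$ if and only if $n=0$.

**Theorem 1.** *Let equation (1) be non-degenerate.*

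*(a) Suppose that $m<\infty$ or $C_X=0$, and also that $n<\infty$ or $C_Y=0$. Then $\operatorname{gr}T=K\otimes\mathfrak n(m,n)$.*

*(b) The ring $T$ passes the test if and only if $m,n$ are finite and $mn\le4$. In this case $\operatorname{gr}T$ is the positive part of one of the algebras $A_1\times A_1$, $A_2$, $B_2$, $G_2$, $A_1^{(1)}$, $A_2^{(2)}$.*

*Proof.* Take $E_{e_1}=X$, $E_{e_2}=Y$ and $g=\operatorname{diag}(a,b)$. By (2), for $\psi\ne0$,
$$X\log(D\psi/\psi)=aD(X\log\psi)-X\log\psi .$$
Hence $a^ib^j=D\psi/\psi$ implies $(i,j)\in C_X$, and likewise $(i,j)\in C_Y$.

We first show that $D\phi=\phi$ only for constants. By Lemma 1, $\phi=\phi(s,t)$. Moreover $X\phi=aD(X\phi)$, so $X\phi\ne0$ would give $(1,0)\in C_X$. Thus $X\phi=0$, and in the same way $Y\phi=0$.

Write $I_k$ in reduced echelon form with respect to a bihomogeneous basis of $\mathfrak F_k$. Since $DI=gI$, each entry satisfies $D\phi=(a/b)^l\phi$. Here $l$ is the difference between the $e_1$-degrees of its column and of the pivot. If $l\ne0$, then $\phi=0$, because $(1,-1)\notin C_X$. If $l=0$, then $\phi$ is constant. So $I=K\otimes J$ with $J$ bihomogeneous, and $J_1=0$.

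Let $\delta'$ and $\delta''$ be the derivations that vanish on $e_2$ and send $e_1$ to $\operatorname{diag}(1,0)$ and $\operatorname{diag}(0,1)$. Take $w\in J$ of bidegree $(i,j)$. The component of (5) of bidegree $(i-1,j)$ has the form
$$(X\log a)\,\delta'w+(X\log b)\,\delta''w=\phi-aD\phi .$$
Therefore
$$(\lambda(\delta'w),\lambda(\delta''w))\in C_X\quad\text{for every linear functional }\lambda\text{ on }\mathfrak F/J. \tag{7}$$
It follows that $p\delta'+q\delta''$ preserves $J$ whenever $pc_1+qc_2=0$ on $C_X$.

If $m<\infty$, take $w=(\operatorname{ad}e_1)^{m+1}e_2$. By (4),
$$\delta'w=\tfrac12m(m+1)(\operatorname{ad}e_1)^me_2,\qquad\delta''w=(m+1)(\operatorname{ad}e_1)^me_2 .$$
So (7) gives $(m,2)\in C_X$. By non-degeneracy, $C_X=\mathbb C(m,2)$, and we may take $(p,q)=(2,-m)$. If $C_X=0$, then $m=\infty$ and every pair $(p,q)$ is allowed. The same holds for $Y$; in particular, $C_Y=\mathbb C(2,n)$ when $n<\infty$.

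Under the assumptions of (a), Lemma 3 now applies, possibly after exchanging the generators. It shows that $J$ lies in the ideal of relations of $\mathfrak n(m,n)$. The opposite inclusion holds by the definition of $m$ and $n$. This proves (a).

For (b), let $m,n$ first be finite. If $mn\le4$, the Cartan matrix is finite or affine, and infinitely many homogeneous components have dimension at most one. If $mn>4$, all lattice vectors of an open cone are roots [10, Proposition 5.10]. So the dimensions of the components tend to infinity.

If $m=n=\infty$, the elements $(\operatorname{ad}e_1)^ke_2$ and $(\operatorname{ad}e_2)^ke_1$ are independent modulo $J$ for all $k\ge2$, and the test fails.

Finally, let $m=\infty$ and $1\le n<\infty$, and put $y_k=(\operatorname{ad}e_1)^ke_2\notin J$. The derivation $\delta_2$ with $e_1\mapsto0$ and $e_2\mapsto\operatorname{diag}(-n,2)$ preserves $J$. For $k\ge2$ one has $\delta_2y_k=0$ and $\delta_2[e_2,y_k]=(2-nk)y_k$. Hence $[e_2,y_k]$ and $y_{k+1}$ are independent modulo $J$ for all $k\ge3$, and the test fails again. The remaining case is symmetric. ∎

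Thus the test, which involves infinitely many degrees, is decided by $V_6$. For the family $t_{uv}=t+F(t_u-t_v)$, a reduction to short commutators was found in [6].

## 4. Computation of the test ring

From now on the equation has the form $Q(t,t_u,t_v,t_{uv})=0$, with $Q$ irreducible and of degree one in each variable. The variables range over $\mathbb P^1$, and polynomials are regarded as forms.

Following [9], attach to a pair of vertices the biquadratic $Q_xQ_y-QQ_{xy}$, where $x,y$ are the other two vertices. It is nonzero, since $Q$ is irreducible. The left, right, bottom and top edges carry
$$h_L(t,t_v),\qquad h_R(t_u,t_{uv}),\qquad h_B(t,t_u),\qquad h_T(t_v,t_{uv}).$$
We compare opposite biquadratics as polynomials in the same two variables, taken in this order. A biquadratic is *nondegenerate* if it has no factor depending on one variable only. The equation is of *type Q* if its four edge biquadratics are nondegenerate.

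Call the equation *regular* if no values at two adjacent vertices satisfy it identically in the other two variables. Suppose that such values $x=c$, $y=c'$ exist. Then $Q|_{x=c}$ has the factor $y-c'$. So the biquadratics on the other edge through $x$ and on the diagonal through $x$ vanish at $x=c$. Consequently, equations of type Q are regular, and so are equations with nondegenerate diagonal biquadratics. The ABS equations Q1–Q4, A1, A2 are of the first kind, and H1–H3 are of the second.

**Lemma 4.** *Let the equation be regular. Let $x,y$ be adjacent vertices and $x',y'$ their other neighbours. There are no algebraic functions $\sigma,\tau$ with values in $\mathbb P^1$ such that $Q$ vanishes identically for $x=\sigma(x')$, $y=\tau(y')$.*

*Proof.* For generic $y'$ and $y=\tau(y')$, the polynomial $Q$ becomes a nonzero bilinear form in $x,x'$. So $\sigma$ is constant or a Möbius map, and the same is true of $\tau$. Two constants are excluded by regularity. Suppose that $\tau$ is a Möbius map, with graph $P(y,y')=0$. Then $Q|_{x=\sigma(x')}=\ell(x')P(y,y')$, where $\ell$ is a binary form of degree one or two. If $\ell(c)=0$, then $Q$ vanishes identically for $x'=c$, $x=\sigma(c)$. This contradicts regularity. ∎

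On the strip the equation reads $Q(s,s_1,t,t_1)=0$, and $a=-Q_t/Q_{t_1}$, $b=-Q_s/Q_{s_1}$. Hence
$$ab=\frac{h_R(s_1,t_1)}{h_L(s,t)} . \tag{8}$$
Put $\rho(s,t)=h_L(s,t)/h_R(s,t)$.

**Lemma 5.** *For a regular equation, $C_X$ and $C_Y$ lie in $\mathbb C(1,1)$. Moreover, $C_X=0$ if $\rho_t\ne0$, and $C_Y=0$ if $\rho_s\ne0$.*

*Proof.* By symmetry it is enough to consider $(c_1,c_2)\in C_Y$. The corresponding function $\phi$ depends only on $s,t$, by Lemma 1.

Regard $t,t_1$ as constants. The equation defines a projective line over the algebraic closure of $\mathbb C(t,t_1)$. Both $s$ and $s_1$ are coordinates on it, and $b=ds_1/ds$. Multiply the relation defining $C_Y$ by $ds$ and eliminate $a$ by (8). This gives
$$\omega_1-\omega_0=(c_2-c_1)\,d\log b,$$
where
$$\omega_0=\phi(s,t)\,ds-c_1\,d\log h_L(s,t),\qquad\omega_1=\phi(s_1,t_1)\,ds_1-c_1\,d\log h_R(s_1,t_1).$$

Call a point of the line *left* if its coordinate $s$ is infinite or algebraic over $\mathbb C(t)$. Call it *right* if $s_1$ is infinite or algebraic over $\mathbb C(t_1)$. By Lemma 4, no point is both left and right. The poles of $\omega_0$ are left points, and those of $\omega_1$ are right points. The form $d\log b$ has two poles, with residue $2$ at $s=\infty$ and residue $-2$ at $s_1=\infty$.

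Summing residues over the left points gives $0=2(c_2-c_1)$. Then $\omega_0=\omega_1$ has no poles, so it vanishes. Therefore $\phi=c_1\partial_s\log h_L=c_1\partial_s\log h_R$, and $c_1\rho_s=0$. ∎

**Lemma 6.** *If $\rho_s=0$, then $h_L(s,t)X(t_j)$ is a polynomial in $s$ of degree at most two for every $j$, so that $\operatorname{ad}_Y^3(h_LX)=0$. If $\rho_t=0$, then $\operatorname{ad}_X^3(h_LY)=0$.*

*Proof.* The chain rule gives $X(t_{j+1})=D^j(a)X(t_j)$ for all $j$. By (8) the resulting products telescope:
$$h_L(s,t)X(t_j)=\kappa_j\,h_L(s_j,t_j)\frac{ds}{ds_j}. \tag{9}$$
Here $\kappa_j$ does not depend on $s$, and $\kappa_j=\kappa^j$ if $h_R=\kappa h_L$ with constant $\kappa$. The Möbius map $s\mapsto s_j$ takes quadratic vector fields to quadratic vector fields. So (9) is quadratic in $s$. The second statement is symmetric. ∎

The same proof works for a non-autonomous strip in which the two biquadratics on each vertical edge are proportional.

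**Theorem 2.** *For a regular equation, $\operatorname{gr}T=K\otimes\mathfrak n(m,n)$. Here $m=2$ if $\rho_t=0$ and $m=\infty$ otherwise, while $n=2$ if $\rho_s=0$ and $n=\infty$ otherwise. In particular:*

1. *If $h_L$ and $h_R$ are proportional, then $\operatorname{gr}T$ is the positive part of $A_1^{(1)}$, $\dim V_k=\lceil3k/2\rceil$, and $T$ passes the test.*
2. *If $\rho$ depends on exactly one variable, then $\operatorname{gr}T$ has one defining relation and grows exponentially.*
3. *If $\rho$ depends on both variables, then $\operatorname{gr}T$ is free on two generators.*

*Proof.* By Lemma 5 the equation is non-degenerate. If $\rho_s\ne0$, then $C_Y=0$ and $n=\infty$. If $\rho_s=0$, then $n\le2$ by Lemma 6. Since $(2,n)\in C_Y\subset\mathbb C(1,1)$, we get $n=2$. The number $m$ is found in the same way, and Theorem 1(a) applies.

The components of $\mathfrak n(2,2)$ have dimensions $2,1,2,1,\dots$. The algebra $\mathfrak n(2,\infty)$ is the semidirect sum of $\mathbb Ce_1$ and the free Lie algebra on $(\operatorname{ad}e_1)^ie_2$, $i=0,1,2$. So its growth is exponential. ∎

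The three cases have $\dim V_4=6,7,8$. Opposite biquadratics coincide for all ABS equations, so the conjecture of [6] holds for them in both directions. A $v$-invariant forces $T$ to have finite dimension [6], so no regular equation has one.

## 5. The consistency property and the growth of the algebra

Each ABS equation is a family $\mathcal Q(x,x_1,x_2,x_{12};\alpha,\beta)$ with the following properties [8]. It is invariant, up to sign, under the reflections of the square in its midlines. It can be imposed consistently on a lattice of any dimension. Its edge biquadratics are
$$h_B=h_T=\nu\,h(\cdot,\cdot;\alpha),\qquad h_L=h_R=-\nu\,h(\cdot,\cdot;\beta), \tag{10}$$
where $h(x,y;\alpha)$ is symmetric in $x,y$, and the factor $\nu=\nu(\alpha,\beta)$ is generically nonzero.

We allow the parameters to vary, so that the square $(u,v)$ carries $\alpha_u,\beta_v$. The fields $X_j,Y_j$ are still defined as derivatives with a row and the rest of the column fixed.

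**Theorem 3.** *For any ABS equation with parameters $\alpha_u,\beta_v$, irreducible on every square,*
$$\dim V_k^N\le N\lceil3k/2\rceil .$$

*Proof.* The inequality says that certain minors vanish. Each minor involves finitely many parameters and depends on them continuously. So we may assume that the parameters are generic.

By consistency, the equation can be imposed on all squares of $\mathbb Z\times\{0,1\}^N$, the directions of the cube carrying the $N$ parameters $\beta$ of the strip. Every vertex of the cube then carries a row. The original strip is a shortest path between opposite vertices. The rows along a shortest path between opposite vertices of any face determine all rows of that face. In particular, the strip determines the whole system. Another system of coordinates is attached to each vertex $o$. It consists of the row at $o$ and the values at $u=0$ of the $N$ neighbouring rows.

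For a face $F$ of the cube, let $\mathcal D_F$ be the space of vector fields that annihilate all rows of $F$. It is closed under commutators. In the coordinates attached to $o\in F$, it is spanned by the derivatives with respect to the neighbours of $o$ lying outside $F$. So each facet gives a single field up to a factor, and $\mathcal D_F$ is spanned by the fields of the facets containing $F$. Let $Z_i^0,Z_i^1$ be the fields of the two facets transversal to the direction $i$. Let $W$ be the span of these $2N$ fields. It contains every $\mathcal D_F$.

Each of the fields $X_j,Y_j$ annihilates an initial or a final part of the path, and hence a face. So it belongs to $W$.

Two facets of different directions meet in a face. So the commutator of their fields belongs to $W$.

Finally, let $F$ be an edge of direction $i$. Each of $Z_i^0,Z_i^1$ annihilates one of the two rows of $F$. After multiplication by functions, they therefore restrict to the fields $X,Y$ of this two-row strip. By (10) and Lemma 6, the fields $\operatorname{ad}_{Z_i^0}^3(h_LZ_i^1)$ and $\operatorname{ad}_{Z_i^1}^3(h_LZ_i^0)$ vanish on the strip. So they lie in $\mathcal D_F\subset W$.

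Thus the graded algebra generated by $W$ is a quotient of the direct sum of $N$ copies of $\mathfrak n(2,2)$, taken over the field of functions. This gives the bound. ∎

## 6. Characteristic algebra for the equations of type Q

**Theorem 4.** *For an equation of type Q the following conditions are equivalent.*

1. *The algebra $L_v$ has finite growth.*
2. *The sequence $\dim V_k^2$ grows subexponentially.*
3. *$h_L$ is proportional to $h_R$, and $h_B$ is proportional to $h_T$.*
4. *Möbius transformations of $t(u,v)$, which may depend on $u,v$, reduce the equation to one of Q1–Q4 with parameters $\alpha_u,\beta_v$.*

*If they hold, then $\lceil3k/2\rceil\le\dim V_k^N\le N\lceil3k/2\rceil$ for all $N$ and $k$. If they fail, then $L_v$ contains two fields that generate a free Lie algebra, and any basis of that algebra is independent over the field of functions.*

The equations in condition 4 have zero curvature representations with a spectral parameter [8, 12]. So finite growth does single out the equations accessible to the inverse scattering method.

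We need the following facts from [9], numbered as in the arXiv version.

- **(F1)** The two edge biquadratics $h(x,y)$ meeting at a vertex $x$ have the same discriminant $h_y^2-2hh_{yy}$ (Lemma 1). Up to a Möbius transformation and a factor, it is the standard quartic $r(x)$ of one of the families Q1–Q4 (Section 4).
- **(F2)** A nondegenerate biquadratic with discriminant $r(x)$ is brought to the form $h(x,y;\alpha)$ of that family by a unimodular Möbius transformation of $y$ (Theorem 2 and the proof of Theorem 3).
- **(F3)** A polynomial of type Q is equivalent to one of Q1–Q4 under independent Möbius transformations of its four variables (Theorem 3).

**Lemma 7.** *Let the equation be of type Q. Suppose that $h_R=\kappa h_L$ with constant $\kappa$, and that $h_B$ is not proportional to $h_T$. Then $V_3^2$ contains two fields whose graded algebra is free.*

*Proof.* **Step 1: the fields.** After conjugation by $\bar D$ we work with the rows $s_j,t_j,z_j$, where $z=\bar t_1$. The generators of $V_1^2$ become $\partial_s$, $\partial_z$, $X$ and $X_{-1}$. The last one is the derivative in $t$ with the row $z$ and the rest of the column fixed.

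The equation gives Möbius maps $s_1=M_-(t,t_1)s$ and $z_1=M_+(t,t_1)z$. Each matrix has polynomial entries with no common factor. The determinants are $\pm h_T(t,t_1)$ and $\pm h_B(t,t_1)$, respectively. Regard $M=(M_-,M_+)$ as an element of $G=PGL_2\times PGL_2$, with Lie algebra $\mathfrak g=\mathfrak g_-\oplus\mathfrak g_+$.

By (9) and its mirror image, $h_L(s,t)X$ is quadratic in $s$ and $h_L(t,z)X_{-1}$ is quadratic in $z$. Their coefficients lie in $V_3^2$. They are derivations of the field $\mathbb C(t_j,\ j\in\mathbb Z)$, which now plays the role of $K$. Let $U_-$ be the dual of the space of quadratic vector fields in $s$, and put
$$E_\xi(t_j)=\langle\xi,\ h_L(s,t)X(t_j)\,\partial_s\rangle,\qquad\xi\in U_- .$$
Define $U_+$ and its fields in the same way from $X_{-1}$, and put $U=U_-\oplus U_+$.

If $s_j=\Psi_js$, then (9) reads $E_\xi(t_j)=\kappa^j\langle\Psi_j\xi,h_L(\cdot,t_j)\rangle$. Since $\Psi_j=D(\Psi_{j-1})M_-$, and similarly for the upper row, relation (3) holds with $g=\kappa M$. Also, $h_L(s,t)X(t_1)=-Q_{s_1}Q_t$ is a diagonal biquadratic up to sign. So $E_\xi(t)$ and $E_\xi(t_1)$ are polynomials in $t,t_1$ for $\xi\in U_-$, and likewise for $\xi\in U_+$.

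By (F3), $h_B$ and $h_T$ have the same factorization type. Hence each has an irreducible factor that does not divide the other. Let $p$ be such a factor of $h_B$. Let $\mathcal O$ be the ring of rational functions of $t,t_1$ with no pole along $p=0$. It is preserved by the $E_\xi$. It contains $\mathbb C(t)$ and $\mathbb C(t_1)$, because $p$ involves both variables. The matrix $M_-$ is invertible over $\mathcal O$, while the Smith form of $M_+$ is
$$M_+=R_1\,p^{lH}R_0,\qquad R_0,R_1\in GL_2(\mathcal O),\quad H=\operatorname{diag}(0,1),\quad l\ge1. \tag{11}$$

**Step 2: the ideal $I$ is constant and $G$-invariant.** By Lemmas 1 and 2, the subspace $I_k$ depends only on $t$, and $I_k(t_1)=M(t,t_1)I_k(t)$. Fix a generic number $t_*$ and put $S(t)=M(t_*,t)$. Then $I_k(t)=S(t)I_k(t_*)$. So $S(t_1)^{-1}M(t,t_1)S(t)$ takes values in the stabilizer $\Gamma\subset G$ of $I_k(t_*)$. We show that $\Gamma=G$.

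Suppose that one of the projections of $\Gamma$ is a proper subgroup of $PGL_2$. This algebraic subgroup has a finite orbit in $\mathbb P^1$. For a point $\zeta$ of the orbit, the rational function $S_\pm(t_1)^{-1}M_\pm S_\pm(t)\zeta$ is then a constant $\zeta'$. The functions $S_\pm(t)\zeta$ and $S_\pm(t_1)\zeta'$ contradict Lemma 4.

So both projections are onto. By Goursat's lemma, either $\Gamma=G$ or $\Gamma$ is the graph of an inner automorphism of $PGL_2$. In the second case $M_+$ is proportional to $B(t_1)M_-B(t)^{-1}$ for some rational matrix $B$. This matrix is invertible over $\mathcal O$, contrary to (11).

Therefore $I=K\otimes J$ with $J$ invariant under $G$. The modules $U_\pm$ are irreducible and non-isomorphic, and $E$ is nonzero on each of them. Hence $J_1=0$.

**Step 3: derivations preserving $J$.** Fix $k\ge2$ and consider the $G$-equivariant map
$$\Theta:\operatorname{Hom}(U,\mathfrak g)\to\operatorname{Hom}(J_k,\mathfrak F_{k-1}/J_{k-1}),\qquad\Theta(c)=\delta_c .$$
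Equation (5) becomes
$$\Theta(\gamma)=\phi-\kappa M^{-1}\cdot D\phi,\qquad\gamma(\xi)=M^{-1}E_\xi(M). \tag{12}$$
By Lemma 1, $\phi$ depends only on $t$. So $\phi$ and $D\phi$ have no pole along $p=0$.

The modules $\operatorname{Hom}(U_-,\mathfrak g_+)$ and $\operatorname{Hom}(U_+,\mathfrak g_-)$ are irreducible and isomorphic. Project (12) onto their isotypic component. This removes the parts of $\gamma$ in $\operatorname{Hom}(U_\pm,\mathfrak g_\pm)$, on each of which one factor of $G$ acts trivially. Next apply $R_0$, regarded as an element of the second factor of $G$, and take the component of weight zero for $H\in\mathfrak g_+$.

After these operations the right side has no pole along $p=0$, since $p^{-lH}$ acts trivially in weight zero. The part of $\gamma$ in $\operatorname{Hom}(U_+,\mathfrak g_-)$ has no pole either. The part in $\operatorname{Hom}(U_-,\mathfrak g_+)$, after applying $R_0$, is
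$$\xi\mapsto l\,\frac{E_\xi(p)}{p}H+p^{-lH}R_1^{-1}E_\xi(R_1)\,p^{lH}+E_\xi(R_0)R_0^{-1}.$$
Only the first term can have a pole in weight zero. Hence $\Theta(\lambda\otimes H)=0$, where $\lambda\in U_-^*$ is the value of $\xi\mapsto E_\xi(p)$ at a generic point of the curve $p=0$.

We check that $\lambda\ne0$. Otherwise $X$ is tangent to this curve for generic $s$. Since $X(t)=1$ and $X(s_1)=0$, the map $M_-$ is then a constant Möbius map $\tau$ along the curve. So $Q$ vanishes identically when $s_1=\tau(s)$ and $p(t,t_1)=0$. This contradicts Lemma 4.

By irreducibility, $\Theta$ vanishes on all of $\operatorname{Hom}(U_-,\mathfrak g_+)$. The same argument with a factor of $h_T$ shows that it vanishes on $\operatorname{Hom}(U_+,\mathfrak g_-)$.

**Step 4: the free algebra.** Choose nonzero $e_1\in U_-$, $e_2\in U_+$ and elements $H_\pm\in\mathfrak g_\pm$ with $H_-e_1=e_1$, $H_+e_2=e_2$. Note that $H_+e_1=H_-e_2=0$. Let $J'$ be the intersection of $J$ with the free algebra on $e_1,e_2$. It is bihomogeneous, being invariant under $H_\pm$. By Step 3 it is preserved by the two derivations
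$$e_1\mapsto-H_+,\ e_2\mapsto0\qquad\text{and}\qquad e_1\mapsto0,\ e_2\mapsto-H_- .$$
These are the derivations $\delta_1,\delta_2$ for the third matrix of Lemma 3. Hence $J'=0$. ∎

**Lemma 8.** *Condition 3 of Theorem 4 implies condition 4.*

*Proof.* Let $h_R=\kappa h_L$ and $h_T=\kappa'h_B$. Multiply $Q$ on the square $(u,v)$ by $\kappa^{u/2}\kappa'^{\,v/2}$. Then the two squares adjacent to any edge give the same biquadratic on it. Unimodular Möbius transformations at the vertices preserve this property. By (F1), the four edges at any vertex have the same discriminant.

After a common rescaling and a transformation at the origin, the discriminant there is a standard quartic $r$. Move along the two axes and apply (F2) at each new vertex. The edges of the horizontal axis then carry $h(\cdot,\cdot;\alpha_u)$, and those of the vertical axis carry $-h(\cdot,\cdot;\beta_v)$.

It remains to fill in the quadrants square by square. Suppose that the edges $(x,x_1)$ and $(x,x_2)$ of a square carry $h_1=h(x,x_1;\alpha)$ and $-h_2=-h(x,x_2;\beta)$. Write its polynomial as $Ax_{12}+B$. Then
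$$h_1=AB_{x_2}-BA_{x_2},\qquad h_2=BA_{x_1}-AB_{x_1}.$$
Direct substitution shows that $A$ and $B$ are annihilated by the operator
$$\Lambda=h_1\partial_{x_1}+h_2\partial_{x_2}-\tfrac12(\partial_{x_1}h_1+\partial_{x_2}h_2).$$

On polynomials bilinear in $x_1,x_2$ over $\mathbb C(x)$, this operator has the form $\Lambda_1\otimes1+1\otimes\Lambda_2$, with nonzero traceless $2\times2$ matrices $\Lambda_i$. So its kernel has dimension at most two. Since $h_1$ is nondegenerate, $A$ and $B$ remain independent at every $x\in\mathbb P^1$. Hence any trilinear polynomial in the kernel is a combination of $A,B$ with coefficients regular on $\mathbb P^1$, that is, with constant coefficients.

Write $\mathcal Q(x,x_1,x_2,x_{12};\alpha,\beta)=A'x_{12}+B'$. By (10), $\Lambda A'=\Lambda B'=0$ when $\nu\ne0$, and by continuity for all admissible $\alpha,\beta$. So $\mathcal Q$ arises from $Ax_{12}+B$ by a linear substitution in the homogeneous coordinates of $x_{12}$.

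If the substitution were singular, $\mathcal Q$ would have a factor depending on $x_{12}$ alone. By symmetry it would also have a factor depending on $x$ alone. A nontrivial combination of $A,B$ would then vanish at some value of $x$, which is impossible.

Thus a Möbius transformation at $x_{12}$ turns the polynomial into a multiple of $\mathcal Q$. By (10), the two remaining edges now carry $h(\cdot,\cdot;\alpha)$ and $-h(\cdot,\cdot;\beta)$, and the induction continues. ∎

*Proof of Theorem 4.* Clearly 1 implies 2.

Suppose that 3 fails. If $\rho$ is not constant, it depends on both variables, because $h_L$ and $h_R$ are nondegenerate. Then $\operatorname{gr}T$ is free by Theorem 2. If $\rho$ is constant, Lemma 7 applies. In both cases we obtain the free algebra of the theorem. Moreover, $\dim V_{3k}^2$ is at least the dimension of its component of degree $k$, which is asymptotic to $2^k/k$. So 2 implies 3.

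Lemma 8 shows that 3 implies 4. Möbius transformations only multiply the $X_j,Y_j$ by functions, so Theorem 3 shows that 4 implies 1 and gives the upper bound. The lower bound follows from Theorem 2. ∎

## 7. Discrete potential KdV equation and other examples

**Example 1.** The potential KdV equation $(t_{uv}-t)(t_u-t_v)=1$ is the equation H1, with $h_L=h_R=1$. Theorem 2 recovers the dimensions found for its test ring in [6]. Theorem 3 shows that its whole algebra, known from [1] to have infinite dimension, grows linearly.

**Example 2.** The test rings of the equation
$$(\alpha_1t_u+\alpha_2t_v)t_{uv}+t(\alpha_3t_u+\alpha_4t_v)=0$$
were left open in [6, Section 4]. Let all $\alpha_i$ and $d=\alpha_2\alpha_3-\alpha_1\alpha_4$ be nonzero. The diagonal biquadratics are
$$(\alpha_1t_u+\alpha_2t_v)(\alpha_3t_u+\alpha_4t_v),\qquad(\alpha_1t_{uv}+\alpha_3t)(\alpha_2t_{uv}+\alpha_4t),$$
so the equation is regular. Also $h_L=h_R=d\,xy$ and $h_B=h_T=-d\,xy$. Hence the test rings in both directions are of type $A_1^{(1)}$.

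**Example 3.** Inverting only $t_{uv}$ in Example 1 gives the regular equation $(1-t\,t_{uv})(t_u-t_v)=t_{uv}$. Here $h_L=-1$ and $h_R(s,t)=t^2$. So $\operatorname{gr}T=K\otimes\mathfrak n(\infty,2)$, and the second case of Theorem 2 does occur.

**Example 4.** Consider the following deformation of Q1:
$$\alpha(\lambda t-t_v)(\lambda t_u-t_{uv})-\beta\lambda(t-t_u)(t_v-t_{uv})+\alpha\beta(\alpha-\beta)=0,$$
where $\alpha\beta(\alpha-\beta)\ne0$ and $\lambda^2\ne0,1$. It is of type Q, and $h_L=h_R$. However, $h_B$ and $h_T$ are proportional to $\lambda^2(x-y)^2-\alpha^2$ and $(x-y)^2-\alpha^2$. So $T$ passes the test, while $L_v$ grows exponentially. Thus $V_k^2$ cannot be replaced by $V_k^1$ in Theorem 4.

## 8. Conclusion

For equations of type Q, finite growth of the characteristic algebra in a single direction is equivalent to reducibility to Q1–Q4, and no growth rate between linear and exponential occurs. The test ring has been computed for all regular multi-affine equations. For an arbitrary non-degenerate equation, passing the Habibullin–Gudkova test means that the graded test ring is the positive part of a finite or affine Kac–Moody algebra of rank two.

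Two questions remain open. For multi-affine equations not of type Q, we have proved finite growth of the whole algebra only for the ABS list, and we have no full criterion. The conjecture of [6] is not settled here for equations that are non-regular or not multi-affine.
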